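# Critical points of Gaussian fields: sharp conditions for the multivariate CLT and rigidity of the Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azaïs, Dalmao and Delmas proved a joint central limit theorem for the numbers of critical points of each index of a stationary Gaussian field with integrable covariance. They showed that the limit is non-degenerate at finite levels if the field is isotropic and its spectral density is positive near the origin. We remove both assumptions and determine all degenerate directions: among bounded weights depending on the critical value and the Hessian, only the Euler relation has zero limiting variance. We prove the CLT under square integrability, and we find necessary and sufficient conditions for the normalized variances to converge. We also treat the index counts of Berry's random wave in dimension $d\ge3$.

## 1. Setting and results

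Let $X$ be a centered stationary Gaussian field on $\mathbb R^d$, $d\ge1$, with $C^2$ paths, unit variance and covariance $r(t)=\int e^{i\xi\cdot t}d\mu(\xi)$. Its jet $J=(X,\nabla X,\nabla^2X)$ takes values in $E=\mathbb R\times\mathbb R^d\times\mathrm{Sym}_d$. Put
$$\Gamma(t)=\mathbb E[J(t)J(0)^\top],\qquad \Psi(t)=\|\Gamma(t)\|_{\rm op}.$$
Up to sign, the entries of $\Gamma$ are the derivatives of $r$ of order at most 4. Except for random waves (Theorem 4), we assume that $J(0)$ is non-degenerate. This is automatic if $\mu$ has a nonzero absolutely continuous part.

Let $\mathrm{Crt}^k(u,D)$ be the number of critical points in $D$ with index $k$ and value above $u\in[-\infty,\infty)$. Let $B_R$ be the centered ball of radius $R$.

### Previous results

- Azaïs, Dalmao and Delmas [ADD], extending [EL, Ni], assume $\Psi\in L^1$ and a local second moment condition. They prove that $(\mathrm{Crt}^k(u,[-T,T]^d))_{0\le k\le d}$ satisfies a CLT with volume normalization. They prove non-degeneracy when $u$ is finite, $X$ is isotropic and the spectral density is positive near $0$. For $u=-\infty$ they show that $((-1)^k)_k$ lies in the kernel of the limiting covariance, but do not determine the kernel.
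- Gass [Ga] proves the CLT with positive variance for the *total* number of critical points of a $C^3$ field, under square integrability and without isotropy. He also treats the total number for random waves. See [AGLS] for an approach by cumulants.
- Geman's condition is necessary and sufficient for finite variance when $d=1$ [Ge]. For critical points in dimension $d\ge2$, the papers [EF, AL, ADD] give sufficient conditions. Necessity of square integrability conditions for zero counts appears in [LR] for $d=1$ and is discussed in [Ga].

### New results

A *weight* is a bounded Borel function $h:\mathbb R\times\mathrm{Sym}_d\to\mathbb R$. It is *Eulerian* if $h(x,H)=c\,\operatorname{sgn}\det H$ almost everywhere, for some constant $c$. A *window* is a compactly supported Riemann integrable function $\varphi$ with $\|\varphi\|_2>0$. Set $\varphi_R=\varphi(\cdot/R)$ and
$$N(h,\varphi)=\sum_{t:\nabla X(t)=0}\varphi(t)\,h(X(t),\nabla^2X(t)).$$
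The count $\mathrm{Crt}^k(u,\cdot)$ corresponds to $h=\mathbf 1_{x>u}\mathbf 1_{\operatorname{ind}H=k}$.

**Theorem 1 (rigidity).** Suppose that $\mu$ has a nonzero absolutely continuous part. For every non-Eulerian weight $h$ and every window $\varphi$,
$$\liminf_{R\to\infty}R^{-d}\operatorname{Var}N(h,\varphi_R)>0 .$$

No decay of correlations is assumed here. For the limit theorems, consider three conditions.

- **(G)** $\int|\xi|^4\log(2+|\xi|)\,d\mu(\xi)<\infty$.
- **(L)** $\mu$ has a density $f$ with $(1+|\xi|^4)f\in L^2$. Equivalently, $\Psi\in L^2$.
- **(S)** The limit $\sigma^2=\lim_{R\to\infty}|B_R|^{-1}\operatorname{Var}\int_{B_R}X$ exists and is finite.

Note that $\Psi\in L^1$ implies (L) and (S).

**Theorem 2 (CLT).** Assume (G) and (L), and let $\varphi$ be a window.

(a) Suppose that no nontrivial linear combination of the weights $h_1,\dots,h_n$ is Eulerian. Let $\mathbf N_R=(N(h_i,\varphi_R))_{i\le n}$, with covariance matrix $\Sigma_R$. Then $\Sigma_R\ge cR^dI_n$ for some $c>0$ and all large $R$, and
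$$\Sigma_R^{-1/2}(\mathbf N_R-\mathbb E\mathbf N_R)\Rightarrow\mathcal N(0,I_n).$$

(b) Suppose in addition that $\Psi\in L^1$, or that (S) holds and $\varphi=\mathbf 1_{B_1}$. Then for every weight $h$,
$$R^{-d/2}\big(N(h,\varphi_R)-\mathbb EN(h,\varphi_R)\big)\Rightarrow\mathcal N\big(0,\|\varphi\|_2^2W(h)\big),$$
with convergence of variances. Moreover, $W(h)=0$ **if and only if** $h$ is Eulerian.

**Theorem 3 (the conditions are sharp).**

(a) The number of critical points in a ball has finite variance if and only if (G) holds.

(b) Let $D$ be a ball or a cube. If $\operatorname{Var}\mathrm{Crt}^k(u,RD)=O(R^d)$ for all $k$ and $u$, then (G) and (L) hold.

(c) The quantities $R^{-d}\operatorname{Var}\sum_k\alpha_k\mathrm{Crt}^k(u,B_R)$ have finite limits for all $\alpha\in\mathbb R^{d+1}$ and all $u$ if and only if (G), (L) and (S) hold.

By Theorem 3(a), the hypotheses of the CLT in [ADD] imply those of Theorem 2(b). Hence, with no further assumption, their limiting covariance matrix is **invertible for every finite $u$ and has rank exactly $d$ for $u=-\infty$**. It is also invertible jointly over any finite set of finite levels.

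Theorem 2(a) further covers non-integrable covariances, such as $(1+|t|^2)^{-\beta/2}$ with $d/2<\beta\le d$. Random waves do not satisfy (L), but the method adapts to them.

**Theorem 4 (random waves).** Let $d\ge3$ and let $\mu$ be uniform on $\mathbb S^{d-1}$. After centering, $R^{-d/2}(\mathrm{Crt}^k(-\infty,B_R))_{0\le k\le d}$ converges in law to a Gaussian vector, with convergence of covariances. The kernel of the limiting covariance is exactly the line spanned by $((-1)^k)_k$.

**Method.** We use the spectral form of the chaos variances, as in [ADD, Ga]. Asymptotic normality follows the usual Breuer–Major scheme [NP, Ch. 7]. The main new step is Proposition 7. Zero variance forces polynomial identities in all high chaoses, and sending two frequencies to infinity shows that $h|\det H|$ is affine along rank-one lines. This property is familiar from the theory of null Lagrangians [BCO].

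## 2. The chaos expansion

We use three published tools.

**Kac–Rice formulas** ([AW, Ch. 6], [AAL]). Let $Z:\mathbb R^d\to\mathbb R^d$ be a $C^1$ Gaussian field, not necessarily centered, with each $Z(t)$ non-degenerate. Its zeros are almost surely non-degenerate, and for bounded $D$,
$$\mathbb E\sum_{t\in D,\,Z(t)=0}w(t)=\int_D\mathbb E\big[w(t)|\det Z'(t)|\,\big|\,Z(t)=0\big]\,p_{Z(t)}(0)\,dt .$$
Here $w(t)$ is a bounded function of $t$ and of the value at $t$ of a continuous field jointly Gaussian with $Z$. The formula extends from continuous to Borel functions by a monotone class argument.

If $(Z(s),Z(t))$ is non-degenerate for $s\ne t$ in $D$, the second factorial moment of the number of zeros in $D$, finite or not, is
$$\iint_{D^2}\mathbb E\big[|\det Z'(s)\det Z'(t)|\,\big|\,Z(s)=Z(t)=0\big]\,p_{Z(s),Z(t)}(0,0)\,ds\,dt .$$

**Anticoncentration** [CW]. A nonzero polynomial $Q$ of degree at most $n$ in a Gaussian vector satisfies $\mathbb P(|Q|\le\varepsilon\|Q\|_2)\le Cn\varepsilon^{1/n}$. Hence any two such polynomials satisfy
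$$c_n\|Q\|_2\|Q'\|_2\le\mathbb E|QQ'|\le\|Q\|_2\|Q'\|_2.\tag{1}$$

**Fourth moment theorem** [NP, Theorems 5.2.7 and 6.2.3]. A sequence in the $q$-th Wiener chaos with convergent variance is asymptotically Gaussian if the contractions of orders $1,\dots,q-1$ of its kernels tend to zero. Finitely many such sequences in distinct chaoses converge jointly, to independent limits.

### Notation

By stationarity, $\nabla X(0)$ is independent of $(X(0),\nabla^2X(0))$. Let $\Lambda$ be its covariance matrix and $\gamma$ its density. Given a weight $h$, define
$$F(x,H)=h(x,H)|\det H|,\qquad K(x,H)=\mathbb E\,F(x+X(0),H+\nabla^2X(0)),$$
$$G(x,p,H)=\gamma(p)K(x,H).$$
The Gaussian smoothing $F\mapsto K$ commutes with derivatives and is injective on tempered distributions.

The function $G$ extends to an entire function with $|G(z)|\le Ce^{C|z|^2}$. Let $G_q$ be its $q$-th differential at $0$. Cauchy's estimates on the polydisc of radius $\sqrt q$ give $\|G_q\|_{\rm HS}^2\le C_0^q\,q!$ for $q\ge1$. Put
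$$\omega(\xi)=(1,i\xi,-\xi\xi^\top),\qquad P_q(\xi_1,\dots,\xi_q)=G_q(\omega(\xi_1),\dots,\omega(\xi_q)).$$
Then $P_q$ is a polynomial of degree at most 2 in each $\xi_j$. The vectors $\omega(\xi)$ span the complexification $E_{\mathbb C}$.

For $\eta\in\mathbb C^d$, let $D_\eta$ denote differentiation in $H$ in the direction $\eta\eta^\top$. Since $\det(H+\tau\eta\eta^\top)$ is affine in $\tau$, we have $D_\eta^2\det=0$.

**Lemma 5.** Let $\varphi$ be bounded, Borel and compactly supported. If $N(h,\varphi)\in L^2$, its projection on the $q$-th chaos, $q\geq 1$, is
$$N_q(\varphi)=\frac1{q!}\int\varphi(t)\,\langle G_q,:\!J(t)^{\otimes q}\!:\rangle\,dt,$$
where the colons denote the Wick product. In all cases,
$$\operatorname{Cov}(N_q(\varphi),N_q(\varphi'))=\iint\varphi(s)\varphi'(t)c_q(s-t)\,ds\,dt,\qquad |c_q|\le(C_0\Psi)^q,\tag{2}$$
$$\operatorname{Var}N_q(\varphi)=\frac1{q!}\int|P_q(\xi)|^2\,|\hat\varphi(\xi_1+\dots+\xi_q)|^2\,d\mu^{\otimes q}(\xi).\tag{3}$$

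*Proof.* Let $Z$ belong to the Gaussian space generated by $X$. The function $g(t)=\mathbb E[ZX(t)]$ is $C^2$, with jet $jg(t)=\mathbb E[ZJ(t)]$. The Cameron–Martin formula and the Kac–Rice formula for $X+\lambda g$ give
$$\mathbb E\big[N(h,\varphi)\,e^{\lambda Z-\lambda^2\mathbb EZ^2/2}\big]=\int\varphi(t)\,G(\lambda\,jg(t))\,dt .$$
Comparing powers of $\lambda$, we get
$$\mathbb E[N(h,\varphi):\!Z^q\!:]=\int\varphi\,G_q(jg,\dots,jg)\,dt=\mathbb E[N_q(\varphi):\!Z^q\!:].$$
The variables $:\!Z^q\!:$ are total in the $q$-th chaos, which proves the first claim.

Wick's formula gives (2) with $c_q=\langle G_q,\Gamma^{\otimes q}G_q\rangle/q!$. Substituting $\Gamma(t)=\int e^{i\xi\cdot t}\omega(\xi)\overline{\omega(\xi)}^\top d\mu$ gives (3). ∎

**Lemma 6.** (i) Let $h=c(x)\operatorname{sgn}\det H$ with $c$ bounded, and put $U(x)=\mathbb E\,c(x+X(0))$. Then
$$K(x,H)=\det(H-\Lambda\partial_x)\,U(x).\tag{4}$$

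(ii) If $h$ is Eulerian, then $P_q(\xi)=(\xi_1+\dots+\xi_q)\cdot T_q(\xi)$ for a polynomial vector $T_q$.

*Proof.* (i) On polynomials in $H$, averaging over translation by $\nabla^2X(0)$ is the operator $\exp(\frac12\int D_\xi^2\,d\mu(\xi))$. Hence $\mathbb E\det(H+\nabla^2X(0))=\det H$, also for complex $H$. Since $\mathbb E[X(0)\nabla^2X(0)]=-\Lambda$, a Gaussian shift gives
$$\mathbb E\big[e^{isX(0)}\det(H+\nabla^2X(0))\big]=e^{-s^2/2}\det(H-is\Lambda).$$
This is (4) for $c(x)=e^{isx}$. Both sides of (4) integrate $c$ against an $L^1$ kernel, so (4) holds for all bounded $c$.

(ii) Take $c=1$, so that $G=\gamma(p)\det H$. The Taylor term of degree $q$ has the form $(\operatorname{div}w)(p)\det H$ for a polynomial vector field $w$. Piola's identity reads
$$(\operatorname{div}w)(\nabla g)\,\det\nabla^2g=\operatorname{div}\big(\operatorname{adj}(\nabla^2g)\,w(\nabla g)\big).$$
Apply it to $g=\sum_{j\le q}a_je^{i\xi_j\cdot t}$ and compare the coefficients of $a_1\cdots a_q$. ∎

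## 3. Rigidity: proof of Theorem 1

**Proposition 7.** Suppose that, for all large $q$, $P_q$ vanishes on $\{\xi_1+\dots+\xi_q=0\}$. Then $h$ is Eulerian.

*Proof. Step 1: $F$ is affine along rank-one lines.* Let $n$ be large and let $\xi_1,\dots,\xi_n,\eta\in\mathbb R^d$ be arbitrary. For all $\tau\in\mathbb R$,
$$P_{n+2}\Big(\tau\eta,\,-\tau\eta-\sum_j\xi_j,\,\xi_1,\dots,\xi_n\Big)=0 .$$
At each of the first two arguments, $\omega$ equals $-\tau^2(0,0,\eta\eta^\top)+O(\tau)$ as $\tau\to\infty$. So the coefficient of $\tau^4$ is the $n$-th differential of $D_\eta^2G$ at $0$, evaluated at $(\omega(\xi_1),\dots,\omega(\xi_n))$. Since the vectors $\omega(\xi)$ span $E_{\mathbb C}$, this differential vanishes for all large $n$.

The entire function $D_\eta^2G=\gamma(p)D_\eta^2K(x,H)$ is therefore a polynomial. It tends to zero as $|p|\to\infty$, so it is zero. By injectivity of Gaussian smoothing,
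$$D_\eta^2F=0\quad\text{as a distribution, for every }\eta\in\mathbb R^d .$$

*Step 2: $F=c(x)\det H$.* For $\chi\in C_c^\infty(\mathbb R)$, let $Q(H)=\int\chi(x)F(x,H)\,dx$. The space $\mathrm{Sym}_d$ has a basis of matrices $\eta\eta^\top$. In the corresponding coordinates, all pure second derivatives of $Q$ vanish. Thus $Q$ agrees almost everywhere with a polynomial, which we still call $Q$. It satisfies $|Q|\le C|\det|$, so its degree is at most $d$.

Let $Q_d$ be its homogeneous part of degree $d$. If $H$ has simple eigenvalues, the polynomial $\tau\mapsto Q(H+\tau I)$ vanishes at the $d$ roots of $\det(H+\tau I)$, and its $\tau^d$ coefficient is $Q_d(I)$. Hence $Q=Q_d(I)\det$.

So, for every $\chi$, the function $\int\chi(x)h(x,H)\operatorname{sgn}\det H\,dx$ is almost everywhere constant in $H$. It follows that $h=c(x)\operatorname{sgn}\det H$ almost everywhere, with $c$ bounded.

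*Step 3: $c$ is constant.* By (4), for all large $q$,
$$0=P_q(0,\dots,0)=(-1)^d\gamma(0)\det\Lambda\;U^{(q+d)}(0).$$
The entire function $U$ is thus a polynomial. It is bounded on $\mathbb R$, hence constant. Therefore $c$ is constant almost everywhere. ∎

Now let $f_0\ge0$ be even and nonzero, with $f_0\,d\xi\le\mu$ and $(1+|\xi|^4)f_0\in L^2$. For $q\ge2$, define
$$s_q(\lambda)=\int|P_q(\xi)|^2\prod_{j=1}^qf_0(\xi_j)\;d\xi_1\cdots d\xi_{q-1},\qquad \xi_q=\lambda-\sum_{j<q}\xi_j .$$
This is a finite linear combination of convolutions of $q$ functions in $L^1\cap L^2$. It is therefore bounded and continuous. By (3) and dominated convergence,
$$R^{-d}\operatorname{Var}N_q(\varphi_R)\ge\frac1{q!}\int|\hat\varphi(\lambda)|^2s_q(\lambda/R)\,d\lambda\longrightarrow\frac{(2\pi)^d}{q!}\|\varphi\|_2^2\,s_q(0).\tag{5}$$
The inequality is an equality if $\mu=f_0\,d\xi$.

**Lemma 8.** We have $s_q(0)=0$ for all $q\ge2$ if and only if $h$ is Eulerian.

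*Proof.* The "if" part is Lemma 6(ii).

Conversely, $f_0*f_0$ is continuous and equals $\|f_0\|_2^2$ at $0$, so it is positive on some open ball $B_\delta$. Then $f_0^{*2n}>0$ on $B_{n\delta}$. Also, $f_0^{*(2n+1)}(0)>0$ as soon as $\int_{B_{n\delta}}f_0>0$. Thus $f_0^{*q}(0)>0$ for all large $q$.

For such $q$, the equality $s_q(0)=0$ makes $P_q$ vanish on a subset of positive measure of the subspace $\{\sum\xi_j=0\}$. Being a polynomial, it vanishes on the whole subspace. Proposition 7 applies. ∎

To prove Theorem 1, let $f$ be the density of the absolutely continuous part of $\mu$, and take $f_0=\min(f,1)\mathbf 1_{B_M}$ with $M$ large. Lemma 8 gives $q$ with $s_q(0)>0$. We always have $\operatorname{Var}N\ge\operatorname{Var}N_q$, trivially so if $N\notin L^2$. The theorem follows from (5). ∎

## 4. The second moment: proof of Theorem 3(a)

The upper bound below follows [AL]; the lower bound is the new part. Write $t=\rho e$ with $|e|=1$, put $H=\nabla^2X(0)$, and set
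$$A_0=\nabla X(0),\qquad A_1=\frac{\nabla X(t)-\nabla X(0)}\rho,\qquad Y=He-A_1,\qquad y=e\cdot Y .$$
Let $M$ be the restriction of the quadratic form $H$ to $e^\perp$, with $\det M=1$ if $d=1$. Let $\|\cdot\|_t$ be the $L^2$ norm conditional on $A_0=A_1=0$. All estimates below hold for small $\rho$, uniformly in $e$.

**Reduction.** As $\rho\to0$, the vector $(A_0,A_1,M)$ converges in $L^2$ to $(\nabla X(0),He,M)$, which is uniformly non-degenerate. Hence $\|\det M\|_t\ge c$, and the density of $(\nabla X(0),\nabla X(t))$ at $0$ is comparable to $\rho^{-d}$.

Since $X(t-\cdot)$ has the law of $X$, we have $\|\det\nabla^2X(t)\|_t=\|\det H\|_t$. By Kac–Rice and (1), the count in a small ball is square integrable if and only if
$$\int_0I(\rho)\,\frac{d\rho}\rho<\infty,\qquad\text{where } I(\rho)=\int_{\mathbb S^{d-1}}\|\det H\|_{\rho e}^2\,de .\tag{6}$$
By stationarity and Minkowski's inequality, the size of the ball is irrelevant.

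**Covariance estimates.** Put
$$w(\rho)=\int|\xi|^4\min(1,\rho^2|\xi|^2)\,d\mu,\qquad m(\theta)=\int_0^1e^{is\theta}ds .$$
Then $w(\rho)\to0$. With $m=m(\rho\,\xi\cdot e)$, the spectral multipliers of $A_0$, $A_1$ and $Y$ are
$$i\xi,\qquad-(\xi\cdot e)\,m\,\xi,\qquad-(\xi\cdot e)(1-m)\,\xi .$$
We have $|1-m(\theta)|\asymp\min(1,|\theta|)$ and
$$\operatorname{Re}\big[(1-m(\theta))\overline{m(\theta)}\big]=\frac{\sin\theta}\theta-\frac{2(1-\cos\theta)}{\theta^2}=O(\min(1,\theta^2)).$$
Consequently,
$$\mathbb E|Y|^2\le Cw,\qquad\int_{\mathbb S^{d-1}}\mathbb Ey^2\,de\ge cw,\qquad|\mathbb E[yA_0]|\le C\rho,\qquad|\mathbb E[yA_1]|\le Cw .$$
For the second bound, restrict to those $e$ with $|\xi\cdot e|\ge|\xi|/2$. Gaussian regression now gives
$$\|y\|_t^2\ge\mathbb Ey^2-C(\rho^2+w^2).$$

**The determinant.** Under the conditioning, all variables remain centered, their variances do not increase, and $He=Y$. So $|\det H|\le|Y|\,\|H\|^{d-1}$, and Hölder's inequality gives $\|\det H\|_t^2\le Cw$.

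For the lower bound, expand in an orthonormal basis starting with $e$:
$$\det H=y\det M+O(|Y|^2\|H\|^{d-2}),$$
with no error term if $d=1$. By (1), $\|y\det M\|_t\ge c\|y\|_t$. Hence $\|\det H\|_t^2\ge c\|y\|_t^2-Cw^2$.

Integrating over $e$ and absorbing the $w^2$ terms, we obtain
$$c\,w(\rho)-C\rho^2\le I(\rho)\le C\,w(\rho).$$
Thus (6) is equivalent to $\int_0^1w(\rho)\,d\rho/\rho<\infty$. For $|\xi|\ge1$ we have $\int_0^1\min(1,\rho^2|\xi|^2)\,d\rho/\rho=\frac12+\log|\xi|$, so this is exactly (G). ∎

## 5. Proof of Theorem 2

Write $N_{\ge m}=\sum_{q\ge m}N_q$.

**Proposition 9.** Assume (G) and $\Psi\in L^p$ for an integer $p\ge2$. For $q\ge p$, let $v_q=\int c_q$. For every window $\varphi$,
$$R^{-d/2}N_q(\varphi_R)\Rightarrow\mathcal N(0,\|\varphi\|_2^2v_q),$$
with convergence of variances. Moreover,
$$\lim_{m\to\infty}\limsup_{R\to\infty}R^{-d}\operatorname{Var}N_{\ge m}(\varphi_R)=0.\tag{7}$$
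In particular, $\sum_{q\ge p}v_q<\infty$.

*Proof.* Since $\Psi$ is bounded, $c_q\in L^1$. The variances converge by (2).

For $1\le j<q$, the squared norm of the $j$-th contraction of the kernel of $R^{-d/2}N_q(\varphi_R)$ is at most
$$CR^{-2d}\int_{B_{CR}^4}\Psi^j(t_1-t_2)\Psi^{q-j}(t_2-t_3)\Psi^j(t_3-t_4)\Psi^{q-j}(t_4-t_1)\,dt .$$
Hölder's inequality in $t_2$ bounds this by
$$CR^{-d}\int_{B_{2CR}}\Psi^j\int_{B_{2CR}}\Psi^{q-j}.$$
Hölder's inequality outside a large fixed ball gives $\int_{B_R}\Psi^j=o(R^{d(1-j/q)})$. So the contractions tend to zero, and the fourth moment theorem applies.

We turn to (7). The function $\Psi$ is uniformly continuous and belongs to $L^p$, so it tends to zero at infinity. Choose an integer $a$ such that $C_0\Psi(t)\le1/2$ for $|t|_\infty\ge a$. Split $\varphi_R$ over the cubes $Q_z=z+[0,1)^d$, $z\in\mathbb Z^d$.

By (2), the pairs of cubes with $|z-z'|_\infty>a$ contribute at most $C2^{-m}\|\Psi\|_p^pR^d$ to the variance. The other pairs contribute at most
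$$(2a+1)^d\sum_z\operatorname{Var}N_{\ge m}(\varphi_R\mathbf 1_{Q_z}).$$
Let $\delta_m=\operatorname{Var}N_{\ge m}(\mathbf 1_{Q_0})$, which tends to zero by Theorem 3(a). If $o_z$ is the oscillation of $\varphi_R$ on $Q_z$, then
$$\operatorname{Var}N_{\ge m}(\varphi_R\mathbf 1_{Q_z})\le2\varphi_R(z)^2\delta_m+2o_z^2\|h\|_\infty^2\,\mathbb E\big[N(1,\mathbf 1_{Q_0})^2\big].$$
Riemann integrability gives $\sum_zo_z^2=o(R^d)$. So the limsup in (7) is at most $C(2^{-m}+\delta_m)$. ∎

Assume (G) and (L), and define the quadratic form $V(h)=\sum_{q\ge2}v_q$. By (5) with $f_0=f$, and Lemma 8,
$$V(h)=0\iff h\text{ is Eulerian}.\tag{8}$$
Let $Z_R$ be any variables in the first chaos with $\operatorname{Var}Z_R\to z$. Proposition 9 and the joint form of the fourth moment theorem give
$$Z_R+R^{-d/2}N_{\ge2}(h,\varphi_R)\Rightarrow\mathcal N\big(0,\,z+\|\varphi\|_2^2V(h)\big),\tag{9}$$
with convergence of variances.

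**Part (a).** By (8), $V$ is positive definite on the span of the $h_i$. Orthogonality of the chaoses gives $\Sigma_R\ge cR^dI_n$ for large $R$.

Fix a unit vector $\theta$. The vectors $\beta_R=R^{d/2}\Sigma_R^{-1/2}\theta$ are bounded, and
$$\theta\cdot\Sigma_R^{-1/2}(\mathbf N_R-\mathbb E\mathbf N_R)=Z_R+\sum_i\beta_{R,i}\,R^{-d/2}N_{\ge2}(h_i,\varphi_R),$$
where $Z_R$ lies in the first chaos and the total variance is 1. Every sequence $R\to\infty$ has a subsequence along which $\beta_R$ and $\operatorname{Var}Z_R$ converge. By (9), the limit along this subsequence is $\mathcal N(0,1)$. The Cramér–Wold device concludes.

**Part (b).** We claim that
$$R^{-d}\operatorname{Var}N_1(\varphi_R)\to\|\varphi\|_2^2\,\sigma^2P_1(0)^2.$$
If $\Psi\in L^1$, then $f$ is continuous, $\sigma^2=(2\pi)^df(0)$ and $\int c_1=(2\pi)^dP_1(0)^2f(0)$. The claim follows from (2).

For $\varphi=\mathbf 1_{B_1}$, we use the classical bound
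$$R^{-d}|\hat\varphi_R(\xi)|^2\le CR^d(1+R|\xi|)^{-d-1}.\tag{10}$$
Suppose that $\mu(B_\varepsilon)=O(\varepsilon^d)$. Summing (10) over dyadic shells shows that the measures $R^{-d}|\hat\varphi_R|^2d\mu$ have bounded mass. Also, the integral of $1+|\xi|^4$ against them, outside any fixed neighbourhood of $0$, is $O(1/R)$. Hence (3) gives
$$R^{-d}\operatorname{Var}N_1(\varphi_R)=P_1(0)^2\,R^{-d}\operatorname{Var}\int_{B_R}X+o(1).\tag{11}$$
Condition (S) implies $\mu(B_\varepsilon)=O(\varepsilon^d)$, because $|\hat\varphi_R|\ge cR^d$ on $B_{c/R}$. This proves the claim.

Now (9) gives the CLT, with
$$W(h)=V(h)+\sigma^2P_1(0)^2.$$
If $W(h)=0$, then $h$ is Eulerian by (8). If $h$ is Eulerian, then $V(h)=0$ by (8) and $P_1(0)=0$ by Lemma 6(ii). ∎

## 6. Necessity: proof of Theorem 3(b) and (c)

Put $b(\xi)=\xi\cdot\Lambda^{-1}\xi$. For any weight,
$$P_2(\xi,-\xi)=\big[(\partial_x-D_\xi)^2+(\xi\cdot\nabla_p)^2\big]G(0)=\gamma(0)\big[(\partial_x-D_\xi)^2-b(\xi)\big]K(0).$$
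We evaluate this for two weights. Both give linear combinations of the counts $\mathrm{Crt}^k(u,\cdot)$.

*The weight $h_1=\mathbf 1_{x>u}\operatorname{sgn}\det H$.* By (4),
$$K(x,\tau\xi\xi^\top)=(-1)^d\det\Lambda\,\big(U^{(d)}(x)-\tau b(\xi)U^{(d-1)}(x)\big).$$
For $j\ge1$ we have $U^{(j)}(0)=(2\pi)^{-1/2}e^{-u^2/2}\mathrm{He}_{j-1}(u)$, where $\mathrm{He}_j$ is the monic Hermite polynomial. Hence, for a constant $\kappa_u\ne0$,
$$P_1(0)=\kappa_u\mathrm{He}_d(u),\qquad P_2(\xi,-\xi)=\kappa_u\big(\mathrm{He}_{d+1}(u)+b(\xi)\mathrm{He}_{d-1}(u)\big).$$
Fix $u$ so large that these three Hermite polynomials are positive. Then $P_1(0)\ne0$, and $|P_2(\xi,-\xi)|\ge c>0$ for all $\xi$.

*The weight $h_2=1$.* For $\xi\ne0$, the function $|\det|$ is convex along every line of direction $\xi\xi^\top$, and it is not affine along an open set of such lines. So $D_\xi^2|\det|$ is a nonzero positive measure, and $D_\xi^2K(0)>0$. By homogeneity,
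$$P_2(\xi,-\xi)\ge c|\xi|^4-C|\xi|^2.$$

**Part (b).** Condition (G) follows from part (a). Let $\Theta(\xi,\eta)$ be the sum of $|P_2(\xi,-\eta)|^2$ over the two weights. We have shown that $\Theta(\xi,\xi)\ge c(1+|\xi|)^8$. Since $\Theta$ is a polynomial of degree at most 8, there is $\varepsilon_0>0$ such that
$$\Theta(\xi,\eta)\ge c(1+|\xi|^4)(1+|\eta|^4)\qquad\text{for }|\xi-\eta|\le\varepsilon_0 .$$

Let $\nu=(1+|\xi|^4)\mu$ and $\varphi=\mathbf 1_D$. By hypothesis, $\operatorname{Var}N_2(\varphi_R)=O(R^d)$ for both weights. Since $|\hat\varphi_R|\ge cR^d$ on $B_{c/R}$, formula (3) yields, for small $\varepsilon$,
$$(\nu\otimes\nu)\{|\xi-\eta|\le\varepsilon\}\le C\varepsilon^d .$$
The functions $\nu*\mathbf 1_{B_{\varepsilon/2}}/|B_{\varepsilon/2}|$ are therefore bounded in $L^2$. They converge weakly to $\nu$, so $\nu$ has an $L^2$ density. This is (L).

**Part (c).** Sufficiency is Theorem 2(b). Conversely, part (b) gives (G) and (L). By Proposition 9, $R^{-d}\operatorname{Var}N_{\ge2}$ converges for $h_1$, and hence so does $R^{-d}\operatorname{Var}N_1$. Since $P_1(0)\ne0$, formula (3) gives $\mu(B_\varepsilon)=O(\varepsilon^d)$. Then (11) gives (S). ∎

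## 7. Random waves: proof of Theorem 4

Here $X=-\operatorname{tr}\nabla^2X$, so we drop $X$ from the jet. The reduced jet $J=(\nabla X,\nabla^2X)$ is non-degenerate, and $\omega(\xi)=(i\xi,-\xi\xi^\top)$. For weights depending only on $H$, Lemmas 5 and 6(ii), Section 4 and Proposition 9 hold with the same proofs. Condition (G) is trivially satisfied.

Take $h=\alpha_{\operatorname{ind}H}$ and $\varphi=\mathbf 1_{B_1}$. By the classical asymptotics of Bessel functions, every entry of $\Gamma(t)$ has the form
$$|t|^{-(d-1)/2}\sum_\pm a_\pm(t/|t|)\,e^{\pm i|t|}+O(|t|^{-(d+1)/2}),\qquad |t|\to\infty,\tag{12}$$
with $a_\pm$ bounded. Thus Proposition 9 applies with $p=3$ if $d\ge4$, and with $p=4$ if $d=3$.

### The first two chaoses are negligible

By (3) and (10), $\operatorname{Var}N_1=O(R^{d-1})$.

Let $\tilde X$ be an independent copy of $X$, with jet $\tilde J$. Then $\mathbb E\,G(\varepsilon\tilde J(0))$ is the weighted intensity of critical points of $X+\varepsilon\tilde X$. This field has the law of $\sqrt{1+\varepsilon^2}\,X$, so the intensity does not depend on $\varepsilon$. Differentiating twice at $0$ gives $\int P_2(\xi,-\xi)\,d\mu=0$.

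By isotropy, $P_2(\xi,-\xi)=0$ on the sphere. Hence $|P_2(\xi,-\eta)|\le C|\xi-\eta|$, and (10) gives
$$\operatorname{Var}N_2\le CR^{2d}\int_0^2s^d(1+Rs)^{-d-1}ds=O(R^{d-1}\log R).$$

### The third chaos when $d=3$

The sum map $(\mathbb S^{d-1})^q\to\mathbb R^d$ is a submersion at every non-collinear tuple. Collinear triples have sums of length 1 or 3. So the images of $\mu^{\otimes3}$ and $|P_3|^2\mu^{\otimes3}$ have continuous densities on $\{|\lambda|<1\}$. By (3) and (10), $R^{-3}\operatorname{Var}N_3$ converges.

For the contractions we use oscillation, as Grotto [Gr] does for the third Hermite polynomial of the field. Their squared norms are finite linear combinations of
$$R^{-6}\int_{B_R^4}A(t_1-t_2)\,S(t_2-t_3)\,A'(t_3-t_4)\,S'(t_4-t_1)\,dt,$$
where $A,A'$ are entries of $\Gamma$ and $S,S'$ are products of two entries. By rescaling and the Cauchy–Schwarz inequality, it suffices to show that
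$$\Phi_R(x,y)=R^3\int_{B_1}A(R(x-z))\,S(R(z-y))\,dz$$
tends to zero in $L^2(B_1\times B_1)$.

The integrand, including the factor $R^3$, is dominated by $C|x-z|^{-1}|z-y|^{-2}$. Hence $|\Phi_R|\le C\log(4/|x-y|)$, which is square integrable.

Fix $x\ne y$. By (12) and dominated convergence, $\Phi_R(x,y)$ equals $o(1)$ plus a finite sum of integrals
$$\int_{B_1}a(z)\,e^{iR(\pm|x-z|+j|z-y|)}dz,\qquad a\in L^1,\quad j\in\{0,\pm2\}.$$
Away from $x$ and $y$, each phase has a gradient of norm at least 1. The image of $a(z)\,dz$ under the phase is thus absolutely continuous, and the Riemann–Lebesgue lemma gives $\Phi_R(x,y)\to0$. Dominated convergence gives convergence in $L^2$.

We have now proved the CLT for every $d\ge3$ and every $\alpha$. The limiting variance is the sum of the limiting variances of the chaoses $q\ge3$. The joint statement follows by the Cramér–Wold device and polarization.

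### The kernel

Suppose first that $\alpha_k=(-1)^k$. For $q\ge3$, the measure $\mu^{*q}$ has a bounded density near $0$. For $q=3$ this follows from the submersion argument above, and for $q\ge4$ from $r^q\in L^1$. Lemma 6(ii) and (10) give
$$R^{-d}\operatorname{Var}N_q\le CR^{-1}\int|\lambda|^{1-d}\,d\mu^{*q}(\lambda)\to0.$$
So this $\alpha$ lies in the kernel.

Conversely, suppose that the limiting variance is zero. Then $P_q$ vanishes at every non-collinear tuple of unit vectors with sum zero. Otherwise, by the submersion property, the image of $|P_q|^2\mu^{\otimes q}$ would dominate a positive multiple of Lebesgue measure near $0$, and (3) would give a positive limit.

Frequencies can no longer be sent to infinity. We rotate pairs of frequencies instead, a device inspired by [SU]. Let $e_1,\dots,e_d$ be the standard basis. Since $d\ge3$, we can choose orthonormal vectors $a_l,b_l$ orthogonal to $e_l$. Put
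$$\zeta_l=a_l-ib_l,\qquad \mathcal L=\prod_{l=1}^dD_{\zeta_l}^2 .$$

For $n\ge2$, consider unit vectors $\xi_1,\dots,\xi_n$ such that $\sum_j\xi_j=-2\sum_l\lambda_le_l$ with all $|\lambda_l|<1$. Such tuples form a nonempty open subset of $(\mathbb S^{d-1})^n$. Append the $2d$ unit vectors
$$\lambda_le_l\pm\sqrt{1-\lambda_l^2}\,(a_l\cos\theta_l+b_l\sin\theta_l),\qquad l=1,\dots,d .$$
The resulting tuple has sum zero, and it is non-collinear for generic $\theta$. By continuity, $P_{n+2d}$ vanishes on it for all $\theta$.

At each appended vector, $\omega$ is a trigonometric polynomial of degree 2 in $\theta_l$. Its $e^{2i\theta_l}$ coefficient is $-\frac14(1-\lambda_l^2)(0,\zeta_l\zeta_l^\top)$. Extracting the coefficient of $\prod_le^{4i\theta_l}$ shows that the $n$-th differential of $\mathcal LG$ at $0$ vanishes at $(\omega(\xi_1),\dots,\omega(\xi_n))$.

The vectors $\omega(\xi)$, with $\xi$ in any nonempty open subset of the sphere, span the complexified reduced jet space. So $\mathcal LG$ is a polynomial. As in Step 1 of Proposition 7, it follows that $\mathcal LF=0$.

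Finally, fix $0\le k<d$. Choose $v\in\mathbb R^d$ with $v\cdot\zeta_l\ne0$ for all $l$, and choose a symmetric matrix $H_0$ with kernel $\mathbb Rv$ and $k$ negative eigenvalues. Near $H_0$, the function $y=\det H$ is a local coordinate, and
$$F=c_1y+\tfrac12(\alpha_k+\alpha_{k+1})\,|y|$$
for a constant $c_1$.

The number $D_{\zeta_l}y(H_0)=\zeta_l^\top\operatorname{adj}(H_0)\zeta_l$ is a nonzero multiple of $(v\cdot\zeta_l)^2$. Hence the coefficient $\kappa$ of $\partial_y^{2d}$ in $\mathcal L$ does not vanish near $H_0$. The leading singularity of $\mathcal LF$ is
$$(\alpha_k+\alpha_{k+1})\,\kappa\,\delta^{(2d-2)}(y).$$
Since $\mathcal LF=0$, we get $\alpha_k+\alpha_{k+1}=0$ for every $k$. Thus $\alpha$ is a multiple of $((-1)^k)_k$. ∎
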